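\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\oX}{\overline{X}}
\newcommand{\oT}{\overline{T}}

\begin{document}

\title[Deformations of morphisms onto open varieties]
{Deformations of proper surjective morphisms onto open algebraic varieties}
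\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth quasi-projective variety whose log canonical divisor is pseudo-effective, and let $f\colon X\to V$ be a proper surjective morphism from a normal variety.
We prove that all algebraic deformations of $f$ come from a single semi-abelian variety acting on a finite \'etale cover of $V$.
No condition at infinity is imposed on the deformations, and they turn out to be proper automatically.
This establishes the logarithmic version of a theorem of Hwang, Kebekus and Peternell.
We also show that a family of arbitrary dominant morphisms to $V$ is constant on the connected components of the fibres of the quasi-Albanese morphism of its base.
\end{abstract}

\subjclass[2020]{14D15, 14J50, 14L30}
\keywords{deformation of morphisms, semi-abelian variety, logarithmic vector field, log canonical divisor}

\maketitle

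\section{Introduction}

\noindent
All varieties are irreducible and defined over $\bC$.
A smooth quasi-projective variety $V$ can be written as $Y\setminus D$, where $Y$ is smooth and projective and $D$ is a reduced divisor with simple normal crossings.
We call $(Y,D)$ a {\it log smooth completion} of $V$.
Neither the {\it logarithmic Kodaira dimension} $\bar\kappa(V)\coloneqq\kappa(Y,K_Y+D)$ nor the pseudo-effectivity of $K_Y+D$ depends on the completion.

A {\it semi-abelian variety} is an extension of an abelian variety by an algebraic torus. Such a group is commutative.
Every smooth quasi-projective variety $T$ has a universal morphism $a_T$ to a semi-abelian variety, its {\it quasi-Albanese morphism}.
The logarithmic $1$-forms on a log smooth completion of $T$ are the pull-backs by $a_T$ of the invariant $1$-forms (cf.~\cite{Iitaka76}).

By a {\it deformation} of a morphism $f\colon X\to V$ we mean a morphism $F\colon X\times T\to V$, where $T$ is a connected reduced separated scheme of finite type, such that $F_{t_0}=f$ for a given point $t_0\in T$. Here $F_t\coloneqq F(\cdot,t)$.

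For projective varieties, deformations of surjective morphisms are well understood.
They are trivial when the target is of general type, by Kobayashi and Ochiai \cite{KO75}.
When the target is not uniruled, Hwang, Kebekus and Peternell \cite{HKP06} proved that they come from automorphisms of a finite cover which is \'etale in codimension one.
For open varieties, the first of these results was extended by Tsushima \cite{Tsushima79}.
It is then natural to ask whether the second one extends as well.
The results we know in this direction concern either semi-abelian targets, where the answer is classical, or automorphisms.
Iitaka \cite{Iitaka77} studied $\Aut^0(V)$ when $\bar\kappa(V)\ge0$, and Hu \cite{Hu18} showed that $\Aut^0(Y,D)$ is semi-abelian as soon as $K_Y+D$ is pseudo-effective.
Our main result answers the question for all smooth targets.

\begin{thm}\label{ThmA}
Let $V$ be a smooth quasi-projective variety of dimension $n$, with a log smooth completion $(Y,D)$ such that $K_Y+D$ is pseudo-effective.
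Let $f\colon X\to V$ be a proper surjective morphism from a normal variety.
Then there are a factorization
$$f\colon X\xrightarrow{\ \alpha\ }Z\xrightarrow{\ \beta\ }V$$
with $Z$ connected and $\beta$ finite \'etale, and a semi-abelian variety $G$ acting faithfully on $Z$, with the following properties.
\begin{enumerate}[{\em (1)}]
\item For every deformation $F\colon X\times T\to V$ of $f$, there is a unique morphism $\gamma\colon T\to G$ such that
$$F(x,t)=\beta\bigl(\gamma(t)\cdot\alpha(x)\bigr).$$
In particular, every $F_t$ is proper and surjective.
\item We have $\dim G\le n-\max\{\bar\kappa(V),0\}$. If $\dim G=n$, then $Z\simeq G$.
\end{enumerate}
\end{thm}

The proof in \cite{HKP06} computes the tangent space $H^0(X,f^*T_V)$ of the scheme of morphisms, using Miyaoka's generic semipositivity theorem.
We borrow this use of semipositivity, in the logarithmic form due to Campana and P\u aun \cite{CP19}.
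However, $H^0(X,f^*T_V)$ is infinite-dimensional when $V$ is affine, which is also the reason for taking $T$ reduced.
Moreover, a deformation need not extend to given completions, even when it comes from a group action.
The main new step is Lemma~\ref{lemma_boundary}. It shows that an algebraic deformation is logarithmic, to all orders, along those components of $D$ which are not in the negative part of $K_Y+D$.
The other components can be contracted.

Without properness we have the following weaker statement.

\begin{thm}\label{ThmB}
Let $V$ be as in Theorem \ref{ThmA}, let $X$ be a variety, and let $T$ be a smooth quasi-projective variety.
Let $F\colon X\times T\to V$ be a morphism such that $F_{t_0}$ is dominant for some $t_0\in T$.
Then $t\mapsto F_t$ is constant on every connected component of every fibre of $a_T$.
In particular, it is constant if $T=\bA^1$.
\end{thm}

\begin{rmk}
The maps $x\mapsto x+tx^d$ of $\bA^1$ show that pseudo-effectivity is needed in both theorems.
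The cover $Z$ is needed too. If $f$ is the quotient of $\bG_m^2$ by the free involution $(x,y)\mapsto(-x,y^{-1})$, then $G=\bG_m^2$, and only a one-dimensional subgroup descends to $V$.

Theorem \ref{ThmA} is false for dominant morphisms that are not proper.
Take $V=\bA^2\setminus\{xy=1\}$, which is completed by a conic and a line in the plane, so that $K_Y+D\sim0$.
The open embeddings
$$\bG_m^2\to V,\qquad (x,u)\mapsto\Bigl(ax,\frac{bu+1}{ax}\Bigr),\qquad (a,b)\in\bG_m^2,$$
form a two-dimensional family and factor through no non-trivial cover. But $V$ has Euler characteristic $1$, so it is not semi-abelian.
We do not prove a complete description of the deformations of such morphisms.
\end{rmk}

In the next two corollaries the cover $\beta$ is necessarily trivial, so they follow at once from Theorem \ref{ThmA}.

\begin{cor}
Let $V$ be as in Theorem \ref{ThmA}.
The endomorphisms of $V$ which are deformations of the identity are automorphisms, and they form a semi-abelian variety.
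\end{cor}

\begin{cor}
Let $f\colon X\to V$ be as in Theorem \ref{ThmA}, with $V$ simply connected.
Then every deformation of $f$ is obtained by composing $f$ with automorphisms of $V$.
If no connected algebraic group acts non-trivially on $V$, then every deformation of $f$ is constant.
\end{cor}

\section{Proof of Theorem \ref{ThmA}}

Write $\Theta\coloneqq T_Y(-\log D)$, and fix an effective ample divisor $A$ on $Y$ which contains no component of $D$.
Theorem \ref{ThmB} is used once, in Lemma \ref{lemma_closed}. Its proof in Section~\ref{section_B} is independent of the present section.

\subsection{Preliminaries}

We need the following two known results.

\begin{thm}[{\cite[Theorem 1.3]{CP19}}]\label{thm_CP}
If $K_Y+D$ is pseudo-effective, then for every $m\ge1$, every torsion-free quotient of $\Omega^1_Y(\log D)^{\otimes m}$ has pseudo-effective determinant.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Hu18}}]\label{thm_Hu}
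Let $(M',D')$ be a projective log smooth pair of dimension $n$, with $D'$ reduced and $K_{M'}+D'$ pseudo-effective.
Then every connected algebraic subgroup of $\Aut(M',D')$ is semi-abelian, of dimension at most $n-\max\{\kappa(M',K_{M'}+D'),0\}$.
\end{thm}

We first remove the components of $D$ that lie in the negative part of $K_Y+D$, in the sense of Nakayama \cite{Nakayama04}.

\begin{lemma}\label{lemma_model}
There is a birational contraction $\varphi\colon Y\ratmap Y_0$ onto a normal projective variety with the following property.
If a component $D_i$ of $D$ is not contracted by $\varphi$, then for every rational $\delta>0$ there is an effective $\bQ$-divisor
$$\Delta\sim_\bQ K_Y+D+\delta A\quad\text{with}\quad\mult_{D_i}\Delta<\delta.$$
\end{lemma}
\begin{proof}
The divisor $K_Y+D+\delta A$ is big.
Let $\sigma_i(\delta)$ be the infimum of $\mult_{D_i}\Delta$ over the effective $\Delta$ in its $\bQ$-linear equivalence class.
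This is a non-increasing function of $\delta$.
Hence there is a rational $\varepsilon>0$ such that $\sigma_i(\varepsilon)>0$ for every $i$ for which $\sigma_i$ is not identically zero.

For small rational $c>0$, write $D+\varepsilon A=(1-c)D+(cD+\varepsilon A)$ with the second summand ample.
This shows that $D+\varepsilon A\sim_\bQ B$ for some klt pair $(Y,B)$.
By \cite[Theorem 1.2]{BCHM10}, a projective klt pair with $K_Y+B$ big has a log canonical model $\varphi\colon Y\ratmap Y_0$.
The sections of sufficiently divisible multiples of $K_Y+B$ are those of a very ample divisor on $Y_0$.
So if $D_i$ is not contracted, then $\sigma_i(\varepsilon)=0$, and therefore $\sigma_i$ vanishes identically.
\end{proof}

Fix such a $\varphi$.
A prime divisor on a normal finite cover of $Y$ or of $V$ is called {\it essential} if its image in $Y$ is not contracted by $\varphi$.
For any finite extension of $\bC(V)$, the essential divisors on the normalization of $Y$ define the same valuations as the prime divisors on the normalization of $Y_0$.

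From now until \S\ref{subsection_end}, we assume that $f$ is {\it finite and Galois}, with group $\Gamma$.
Put $L\coloneqq\bC(X)$, and let $f\colon\oX\to Y$ also denote the normalization of $Y$ in $L$. Thus $X=\oX\setminus f^{-1}(D)$.

\begin{lemma}\label{lemma_no_zeros}
Let $w$ be a non-zero rational section of $f^*\Theta^{\otimes m}$ such that $\ord_Ew\ge0$ for every essential divisor $E\subset\oX$.
Then $\ord_Ew=0$ for every such $E$.
\end{lemma}
\begin{proof}
The symmetric product of the Galois conjugates of $w$ is $\Gamma$-invariant.
It is therefore the pull-back of a non-zero rational section $w'$ of $\Theta^{\otimes m|\Gamma|}$.
By Gauss's lemma, orders of vanishing add in symmetric products.
So $\ord_Pw'\ge0$ for all essential $P\subset Y$, and it suffices to prove equality.

The saturated subsheaf spanned by $w'$ is $\cO_Y(\sum_P(\ord_Pw')P)$.
By Theorem \ref{thm_CP}, the divisor $-\sum_P(\ord_Pw')P$ is pseudo-effective.
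Let $p\colon Y'\to Y$ and $q\colon Y'\to Y_0$ resolve $\varphi$, let $A_0$ be ample on $Y_0$, and put $c\coloneqq p_*(q^*A_0)^{n-1}$.
This curve class is non-negative on pseudo-effective divisors.
Every $p$-exceptional divisor is $q$-exceptional, so $P\cdot c=\varphi_*P\cdot A_0^{n-1}$.
This number is positive if $P$ is essential and zero otherwise. The lemma follows.
\end{proof}

\subsection{The cover and the group}

Rational sections of $f^*\Theta$ are identified with $\bC$-derivations of $L$. Set
$$W\coloneqq\{\eta\in\Der(L) : \ord_E\eta\ge0\text{ in }f^*\Theta\text{ for all essential }E\subset\oX\}.$$
Let $\Gamma_1$ be the kernel of the action of $\Gamma$ on $W$.
Let $M$ be the normalization of $Y_0$ in $L^{\Gamma_1}$, and let $D_M$ be the reduced preimage of $\varphi_*D$.

\begin{lemma}\label{lemma_H}
The morphism $M\to Y_0$ is \'etale in codimension one.
The group $H\coloneqq\Aut^0(M,D_M)$ is a semi-abelian variety of dimension at most $n-\max\{\bar\kappa(V),0\}$, and $\Lie H=W$.
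The natural map $W\otimes_\bC L\to\Der(L)$ is injective.
\end{lemma}
\begin{proof}
Choose a maximal $L$-linearly independent family $\eta_1,\dots,\eta_r$ in $W$, and write an element of $W$ as $\eta=\sum c_i\eta_i$ with $c_i\in L$.
Apply Lemma \ref{lemma_no_zeros} to $\eta_1\wedge\dots\wedge\eta_r$, and to the same product with $\eta_i$ replaced by $\eta$.
We see that $c_i$ has no poles on the normalization of $Y_0$ in $L$, so it is constant.
This proves the last assertion.

If $\tau\in\Gamma$ fixes an essential divisor $E$ pointwise and $\eta\in W$, then $\tau\eta-\eta$ vanishes along $E$ as a section of $f^*\Theta$.
It is zero by Lemma \ref{lemma_no_zeros}. Hence $\tau\in\Gamma_1$, which gives the first assertion.
The elements of $W$ descend to $M$, and it follows that $W$ is the space of vector fields on $M$ tangent to $D_M$.
That is, $W=\Lie H$.

Let $U\coloneqq M_{\rm reg}\setminus D_M$.
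By functorial resolution of singularities \cite{Kollar07}, $U$ has an $H$-equivariant log smooth completion $(M',D')$.
The generically finite map $\psi\colon M'\ratmap Y$ is defined in codimension one, and every prime divisor that it sends into $D$ is a component of $D'$.
By the logarithmic ramification formula, $K_{M'}+D'$ is linearly equivalent to the sum of $\psi^*(K_Y+D)$ and an effective divisor.
So it is pseudo-effective, of Iitaka dimension at least $\bar\kappa(V)$.
Now apply Theorem \ref{thm_Hu}.
\end{proof}

Consider the factorization
$$X\xrightarrow{\ \alpha_1\ }Z_1\coloneqq X/\Gamma_1\xrightarrow{\ \beta_1\ }V.$$
As $Z_1$ is birational to $M$, the group $H$ acts on $Z_1$ by birational maps.
Let $S\subseteq H$ be the set of elements which are morphisms $Z_1\to Z_1$.

\begin{lemma}\label{lemma_S}
The set $S$ is a closed subgroup of $H$.
Its neutral component $G_1$ acts algebraically on $Z_1$ and is normalized by $\Gamma/\Gamma_1$.
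\end{lemma}
\begin{proof}
For a subvariety $H'\subseteq H$, let $\Sigma\subseteq H'\times Z_1\times Z_1$ be the closure of the graph of the rational action.
Over a dense open subset of $H'$, the fibre $\Sigma_h$ is the graph of $h$.
The condition that $\Sigma_h\to Z_1$ be an isomorphism is constructible.
By Noetherian induction, $S$ is constructible.

Since $S$ is a submonoid, its closure is a closed submonoid of an algebraic group, hence a subgroup.
Every element of this subgroup is a product of two elements of any dense open subset. So $S$ is closed, and is a group.

Taking $H'=G_1$, we see that the action is a morphism on $O\times Z_1$ for some dense open $O\subseteq G_1$.
Translating by elements of $G_1$, which are automorphisms of $Z_1$, we get a morphism on $G_1\times Z_1$.
Finally, $\Gamma/\Gamma_1$ acts on both $Z_1$ and $(M,D_M)$, so it normalizes $S$.
\end{proof}

Let $\Gamma_2\supseteq\Gamma_1$ be the kernel of the action of $\Gamma$ on $\Lie G_1$, and consider
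$$X\xrightarrow{\ \alpha\ }Z\coloneqq X/\Gamma_2\xrightarrow{\ \beta\ }V.$$
The group $G_1$ commutes with $\Gamma_2/\Gamma_1$, so it acts on $Z$ with finite kernel.
Let $G$ be its image in $\Aut(Z)$. This is a semi-abelian variety.

\begin{lemma}\label{lemma_etale}
The morphism $\beta$ is \'etale.
\end{lemma}
\begin{proof}
Suppose that $1\ne\tau\in\Gamma/\Gamma_1$ fixes a prime divisor $P\subset Z_1$ pointwise.
By purity of the branch locus, it is enough to show that $\tau$ acts trivially on $\Lie G_1$.

By Lemma \ref{lemma_H}, $P$ is not essential.
The non-essential divisors of $Z_1$ are those contracted by $Z_1\ratmap M$.
They are finite in number and this map is $G_1$-equivariant, so $P$ is $G_1$-stable.
Hence the connected subgroup
$$C\coloneqq\{\tau g\tau^{-1}g^{-1}: g\in G_1\}\subseteq G_1$$
fixes $P$ pointwise.
Having a fixed point, $C$ is linear, and so it is a torus.

The group generated by $C$ and $\tau$ is then linearly reductive, so it acts faithfully on $T_pZ_1$ for a general point $p\in P$.
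It acts trivially on the hyperplane $T_pP$ and preserves a complementary line. Thus it is commutative.
Since $\Lie C=(\tau-1)\Lie G_1$, we obtain $(\tau-1)^2=0$ on $\Lie G_1$.
As $\tau$ has finite order, it acts trivially.
\end{proof}

\begin{lemma}\label{lemma_closed}
A very general $G$-orbit in $Z$ is closed, of dimension $\dim G$.
There are points $x_1,\dots,x_N\in X$ such that
$$\iota\colon G\to V^N,\qquad g\mapsto\bigl(\beta(g\cdot\alpha(x_i))\bigr)_{1\le i\le N}$$
is a closed immersion.
\end{lemma}
\begin{proof}
General stabilizers are finite by the last assertion of Lemma \ref{lemma_H}.
Let $T_G$ be the maximal torus of $G$.
By Sumihiro's theorem \cite{Sumihiro74}, $Z$ is covered by finitely many $T_G$-stable affine open subsets $U_i$.
For a non-trivial one-parameter subgroup $\lambda$ of $T_G$, the points $z\in U_i$ for which $\lim_{s\to0}\lambda(s)z$ exists in $U_i$ form a closed subset $B_{i,\lambda}$ of $U_i$.
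If $B_{i,\lambda}=U_i$, then the action of $\lambda$ extends to a morphism $U_i\times\bA^1\to U_i$.
Its composition with $\beta$ contradicts Theorem \ref{ThmB}.

A very general $z$ therefore lies in no $B_{i,\lambda}$.
By the Hilbert--Mumford criterion in each $U_i$, the orbit $T_Gz$ is closed in $Z$.
Since $G/T_G$ is complete, $Gz$ is closed too.
Thus $g\mapsto\beta(gz)$ is finite and unramified. Choose $x_1\in\alpha^{-1}(z)$.

The deck group $\Gamma/\Gamma_2$ of $\beta$ acts faithfully on $\Lie G$, while $G$ is commutative. So these two groups meet trivially in $\Aut(Z)$.
Hence $\beta g\alpha=\beta g'\alpha$ implies $g=g'$.
As $G\times G$ is Noetherian, finitely many further points $x_i$ make $\iota$ injective.
A finite, unramified and injective morphism of complex varieties is a closed immersion.
\end{proof}

\subsection{Deformations over a curve}

Let $F\colon X\times T\to V$ be a deformation of $f$ over a smooth curve $T$, and let $t$ be a local parameter at $t_0$.
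Since $(F,\operatorname{pr}_T)$ is generically finite, there is a unique $\bC(T)$-derivation $\xi$ of $\bC(X\times T)$ such that
\begin{equation}\label{eq_flow}
\partial_t(F^*u)=\xi(F^*u)\qquad\text{for all }u\in\bC(V).
\end{equation}
It has no pole along $t=0$, because $f$ is generically \'etale. So we may expand
$$\xi=\sum_{j\ge0}t^j\xi_j,\qquad\xi_j\in\Der(L).$$

\begin{lemma}\label{lemma_boundary}
Let $E\subset\oX$ be an essential divisor lying over a component $D_i$ of $D$.
Then every $\xi_j$ is a regular section of $f^*\Theta$ at the generic point of $E$.
\end{lemma}
\begin{proof}
At this point $df$ identifies $T_{\oX}(-\log E)$ with $f^*\Theta$.
Let $e$ be the ramification index of $f$ along $E$.
Let $\cO$ be the local ring of $\oX\times T$ at the generic point of $E\times\{t_0\}$.
It is regular of dimension two, and $\cO/t\cO=\cO_{\oX,E}$.

On the punctured spectrum of $\cO$, the map $F$ extends to a morphism to $Y$, and $F^{-1}(D)$ is supported in $E\times T$.
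The logarithmic differential of $F$ thus gives a homomorphism
$$J\colon\operatorname{pr}_{\oX}^*T_{\oX}(-\log E)\longrightarrow F^*\Theta$$
and a regular section $dF(\partial_t)$ of $F^*\Theta$ on this punctured spectrum. By definition, $J(\xi)=dF(\partial_t)$.
Since $\cO$ is factorial, we can choose equations $r,a\in\cO$ for the effective divisors $R\coloneqq\dv(\det J)$ and $F^*A$.
Their classes $\bar r,\bar a$ modulo $t$ are non-zero.

We claim that $r$ is a unit.
Take $\delta>0$ and $\Delta$ as in Lemma \ref{lemma_model}.
For a sufficiently divisible $m$ there is a rational $m$-canonical form $s$ on $Y$ with
$$\dv(s)+mD=m\Delta-m\delta A.$$
Let $\theta$ generate $\cO_{\oX}(K_{\oX}+E)$ at the generic point of $E$.
Write the pull-back of $s$, as a relative form over $T$, as $F^*s=h\,\theta^{\otimes m}$. Then
$$\dv(h)=mR+mF^*\Delta-m\delta F^*A,\qquad\text{so that}\qquad h\,a^{m\delta}\in r^m\cO.$$
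Modulo $t$, the function $h$ becomes $f^*s/\theta^{\otimes m}$, whose order along $E$ is $me\mult_{D_i}\Delta$.
Comparing orders and dividing by $m$, we get
$$\ord_E\bar r\le e\mult_{D_i}\Delta+\delta\ord_E\bar a\le\delta\,(e+\ord_E\bar a).$$
Here $r$, $a$ and $e$ do not depend on $\delta$. Letting $\delta\to0$ proves the claim.

Hence $J$ is an isomorphism, and $\xi$ is a regular section of the free module $\operatorname{pr}_{\oX}^*T_{\oX}(-\log E)$ on the punctured spectrum.
It extends across the closed point because $\cO$ is normal.
Expanding in $t$ gives the lemma.
\end{proof}

\begin{lemma}\label{lemma_local}
For every $t$ in a Euclidean neighbourhood of $t_0$, there is $g\in G$ with $F_t=\beta g\alpha$.
\end{lemma}
\begin{proof}
We first show by induction that $\xi_j\in W$ for all $j$.
Suppose that $\xi_0,\dots,\xi_{j-1}\in W$, and put
$$\Phi\coloneqq\exp\Bigl(\sum_{i<j}\frac{t^{i+1}}{i+1}\,\xi_i\Bigr)\colon L\longrightarrow L[[t]].$$
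The Lie algebra $W$ is commutative, so $\partial_t\Phi=(\sum_{i<j}t^i\xi_i)\Phi$.
Comparison with \eqref{eq_flow} gives, for $u\in\bC(V)$,
\begin{equation}\label{eq_difference}
F^*u-\Phi u\equiv\frac{t^{j+1}}{j+1}\,\xi_j(u)\pmod{t^{j+2}}.
\end{equation}

Let $P$ be an essential divisor of $X$, and let $u\in\cO_{V,f(P)}$.
Then $F^*u\in\cO_{X,P}[[t]]$, since $F$ is a morphism.
Let $P_M\subset M$ be the prime divisor below $P$.
The elements of $W$ are regular vector fields on $M$, so $\Phi u\in\cO_{M,P_M}[[t]]\subseteq\cO_{X,P}[[t]]$.
By \eqref{eq_difference}, $\xi_j(u)\in\cO_{X,P}$. Thus $\xi_j$ is a regular section of $f^*\Theta$ along $P$.
The essential divisors of $\oX$ outside $X$ are covered by Lemma \ref{lemma_boundary}. Hence $\xi_j\in W$.

Let $\eta_1,\dots,\eta_r$ be a basis of $W$. We now have $\xi=\sum b_i\eta_i$ with $b_i\in\bC[[t]]$.
The $\eta_i$ are linearly independent over $L$ and $\xi$ is rational, so each $b_i$ is a rational function on $X\times T$.
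Being independent of the point of $X$, it is a rational function on $T$, regular at $t_0$.
Therefore
$$\gamma(t)\coloneqq\exp\Bigl(\sum_i\Bigl(\int_0^tb_i\,dt\Bigr)\eta_i\Bigr)$$
is a holomorphic germ in $H$ through the identity.
Near a general point of $X$, the maps $F_t$ and $\beta_1\gamma(t)\alpha_1$ both solve \eqref{eq_flow} with initial value $f$.
So they have the same Taylor expansion, and for small $t$ we get
$$F_t=\beta_1\gamma(t)\alpha_1\quad\text{as rational maps.}$$

In particular, the morphism $F_t$ is $\Gamma_1$-invariant, so $\beta_1\gamma(t)$ is a morphism $Z_1\to V$.
As $Z_1$ is normal and $\beta_1$ is finite, $\gamma(t)$ is a morphism $Z_1\to Z_1$.
This says that $\gamma(t)\in S$. By Lemma \ref{lemma_S} and continuity, $\gamma(t)\in G_1$.
Its image $g$ in $G$ is the required element.
\end{proof}

\subsection{End of the proof}\label{subsection_end}

\begin{proof}[Proof of Theorem \ref{ThmA}]
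In the first three steps we only consider irreducible $T$.

\textsc{Step 1:} $f$ is finite and Galois.
Take $Z$ and $G$ as constructed above, and let $F$ be a deformation of $f$.
The points $t$ with $(F(x_i,t))_i\in\iota(G)$ form a closed subset of $T$. By Lemma \ref{lemma_closed}, this subset carries a morphism $\gamma$ to $G$.
The further condition $F_t=\beta\gamma(t)\alpha$ is closed. Hence
$$T'\coloneqq\{t\in T: F_t=\beta g\alpha\text{ for some }g\in G\}$$
is Zariski closed.
By Lemma \ref{lemma_local}, applied to normalizations, $T'$ contains every irreducible curve through $t_0$.
So $T'=T$. This proves (1), uniqueness being a consequence of the injectivity of $\iota$.

The bound in (2) follows from Lemma \ref{lemma_H}.
If $\dim G=n$, then a very general orbit is closed of dimension $n$, so $G$ is transitive on $Z$.
A faithful transitive action of a commutative group is free, so $Z\simeq G$.

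\textsc{Step 2:} $f$ is finite.
Let $\widetilde X\to V$ be the Galois closure, and write $X=\widetilde X/\Gamma_X$.
Step 1 provides $\widetilde Z$, $\widetilde G$, $\tilde\alpha$ and $\tilde\beta$.
Put $Z\coloneqq\widetilde Z/\Gamma_X$, and let $G$ be the neutral component of the centralizer of $\Gamma_X$ in $\widetilde G$.
Then $Z\to V$ is \'etale and $G$ acts on $Z$.
The closed immersion $\iota$ restricts to one for $G$, so this action is faithful.

A deformation $F$ of $f$ pulls back to a deformation $\widetilde F$ on $\widetilde X$, and $\widetilde F_t=\tilde\beta\gamma(t)\tilde\alpha$ for a unique morphism $\gamma\colon T\to\widetilde G$.
For $\sigma\in\Gamma_X$ we have
$$\widetilde F_t=\widetilde F_t\,\sigma=\tilde\beta\,\bigl(\sigma^{-1}\gamma(t)\sigma\bigr)\,\tilde\alpha.$$
By uniqueness, $\gamma(t)$ centralizes $\Gamma_X$. Since $\gamma(t_0)=1$, the image of $\gamma$ lies in $G$.
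This proves (1), and (2) follows from the corresponding assertion for $\widetilde G$.

\textsc{Step 3:} $f$ is proper and surjective.
Let $X\xrightarrow{c}X_1\to V$ be its Stein factorization.
If a complete curve lies in a fibre of $c$, then the degree of $F_t^*A$ on it is independent of $t$, hence zero.
So every $F_t$ contracts the fibres of $c$.
The morphism $c\times\mathrm{id}_T$ is proper, and $(c\times\mathrm{id}_T)_*\cO_{X\times T}=\cO_{X_1\times T}$.
Thus $F$ factors through $X_1\times T$, and Step 2 applies.

\textsc{Step 4:} $T$ is connected.
Put $\mathcal M(f)\coloneqq\{\beta g\alpha: g\in G\}$.
This is an irreducible family of proper surjective morphisms, and we have shown that it contains every irreducible family through $f$.
If $f'\in\mathcal M(f)$, the same statement for $f'$ gives $\mathcal M(f)\subseteq\mathcal M(f')$.
Then $f\in\mathcal M(f')$, and the two families coincide.

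Passing along chains of irreducible components of $T$, we find that $F_t\in\mathcal M(f)$ for all $t$.
Since $T$ is reduced and $\iota$ is a closed immersion, the morphism $t\mapsto(F(x_i,t))_i$ factors through a unique morphism $\gamma\colon T\to G$. This $\gamma$ satisfies (1).
\end{proof}

\section{Proof of Theorem \ref{ThmB}}\label{section_B}

We adapt the familiar computation of the canonical degree of a curve in a covering family.

\begin{proof}[Proof of Theorem \ref{ThmB}]
We may replace $X$ by its smooth locus.
Let $(\oT,B)$ be a log smooth completion of $T$, and let $A$ be an ample divisor on $Y$.
For each $j\ge1$ choose an effective $\bQ$-divisor $\Delta_j\sim_\bQ K_Y+D+A/j$.
Regard $F$ as a rational map $X\times\oT\ratmap Y$.
A very general point $x\in X$ has the following properties:
\begin{itemize}
\item $F$ is defined along $\{x\}\times T^\circ$, where $T\subseteq T^\circ\subseteq\oT$ is open and its complement has codimension at least two;
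\item the differential of $F_{t_0}$ is surjective at $x$;
\item $F(x,t_0)$ lies in the support of no $\Delta_j$.
\end{itemize}
Put $g\coloneqq F(x,\cdot)\colon T^\circ\to Y$.
As $F^{-1}(D)$ is supported in $X\times B$, the differential of $F$ induces homomorphisms
$$T_xX\otimes\cO_{T^\circ}\longrightarrow g^*T_Y(-\log D)
\quad\text{and}\quad
dg\colon T_{\oT}(-\log B)|_{T^\circ}\longrightarrow g^*T_Y(-\log D).$$

From the first one we obtain sections $v_1,\dots,v_n$ which form a basis at $t_0$.
Let $R$ be the zero divisor of $v_1\wedge\dots\wedge v_n$, viewed as a divisor on $\oT$. Then $R\sim-g^*(K_Y+D)$, and
$$-R+\tfrac1j\,g^*A\sim_\bQ g^*\Delta_j\ge0\qquad\text{for all }j.$$
So $-R$ is pseudo-effective, which forces $R=0$.
Hence the $v_i$ trivialize $g^*T_Y(-\log D)$.

Write $dg=\sum\omega_i\otimes v_i$.
The $\omega_i$ are logarithmic $1$-forms on $T^\circ$, and they extend to $\oT$.
They are therefore pulled back by $a_T$, and they vanish on every curve that $a_T$ contracts.
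Thus $F(x,\cdot)$ is constant on each connected component of each fibre of $a_T$.
This holds for very general $x$, and hence for all $x$.
\end{proof}

\end{document}
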